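\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\M{{\cal M}}
\def\N{{\cal N}}
\def\S{{\cal S}}
\def\C{{\mathbb C}}
\def\Res{\mathop{\rm Res}\nolimits}
\def\proof{\noindent{\bf Proof~}}
\def\qed{\hfill$\Box$\medskip}
\def\step#1{\medskip\noindent\underline{#1}\par\nopagebreak\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\centerline{{\Large\bf Frobenius submanifolds of Coxeter orbit spaces}}

\vspace{.3in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}

\begin{quote}\small
The closed natural Frobenius submanifolds of dimension at least three in the orbit space of an
irreducible finite Coxeter group are classified. Besides the linear ones which come from foldings
there are exactly three: two copies of $H_3$ inside $D_6$ and one copy of $H_4$ inside $E_8$. These
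are nonlinear and lie in the caustic. When $h$ is prime, reduction modulo $h$ shows that $A_{h-1}$
has no proper natural Frobenius submanifold of dimension at least three, closed or not. Without
naturality the situation is reversed: every solution of the WDVV equations is induced on a
submanifold of $B_m$, and of $A_{2m-1}$, for all large $m$.
\end{quote}

\section{Introduction}

A submanifold of a Frobenius manifold inherits a metric and, by orthogonal projection, a
multiplication. Strachan [S1] called it a Frobenius submanifold if these again define a Frobenius
manifold, and natural if the projection is not needed. The purpose of this paper is to determine
which Frobenius manifolds arise in these two ways inside the orbit spaces of finite Coxeter groups.

In dimension two flatness is automatic, and many nonlinear examples are given in [S1]. In higher
dimensions the known natural examples are the linear subspaces obtained by Zuber [Z] from foldings
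of Coxeter graphs. Natural submanifolds are described in canonical coordinates in [S2], and Lin [Li]
gives a criterion for a flat submanifold to be a natural Frobenius submanifold, with special attention
to hypersurfaces. These works leave open which natural submanifolds are flat. Three results are proved here.

\begin{itemize}
\item Among closed natural submanifolds of dimension at least three, Zuber's list is complete apart from
three nonlinear exceptions (Theorem \ref{main}). The exceptions are families of functions found by
Shcherbak [Sh] in the obstacle problem. Their relation to $H_3$ and $H_4$ is known [Sh, Gi, H]. The new
points are that they are nonlinear Frobenius submanifolds and that there are no others.
\item For $A_{h-1}$ with $h$ prime the hypothesis that the submanifold is closed can be removed
(Theorem \ref{prime}). The observation in [S1] that the caustic of $A_4$ is curved is part of the first case.
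\item If naturality is dropped then every Frobenius manifold occurs, semisimple or not
(Theorem \ref{universal}).
\end{itemize}

Section 2 fixes the notation and uses a theorem of Hertling to identify the intrinsic structure of a
closed natural submanifold. The examples are constructed in section 3 and the classification is proved in
section 4. Sections 5 and 6 contain the other two theorems. Everything is over $\C$.

\section{Orbit spaces and their natural submanifolds}

Let $W$ be an irreducible finite Coxeter group of rank $m\geq 2$ and Coxeter number $h$, acting on
$V=\C^m$. The orbit space $\M=\M_W=V/W$ is a Frobenius manifold with metric $\eta$, product $\circ$, unity
$e$ and Euler field $E$. The following facts will be used; see [D, H].

\begin{itemize}
\item The flat coordinates are basic invariants of $W$. The field $e$ is the derivative along the one of
degree $h$, and $hE$ generates the action of $\C^*$ which comes from scaling $V$. There is one coordinate $t$
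of degree two, and
\begin{equation}
\eta(X,Y)=dt(X\circ Y)\,.
\label{metric}
\end{equation}
\item The polynomial $\det(E\circ)$ is a reduced equation for the discriminant, the image of the mirrors of $W$.
\item In types $A,D,E$ the space $\M$ is the base of the miniversal unfolding $F$ of the simple
singularity. The tangent algebra is the Jacobian algebra of $F$, and the eigenvalues of $E\circ$ are the
critical values. The remaining types are linear subspaces of these [Z].
\item The coefficients of $\chi_\M(\lambda)=\det(\lambda-E\circ)$ define a finite map $\M\to\C^m$ [Lo].
In particular $E\circ$ is nilpotent only at the origin.
\end{itemize}

\noindent In the formulae below the subscript of a coefficient is its degree. The unfoldings needed are
\begin{align*}
A_{h-1}:&\quad p=x^h+a_2x^{h-2}+\ldots+a_h\,,\\
D_m:&\quad F=yx^2+2fx+B(y)\,,\qquad B=y^{m-1}+b_2y^{m-2}+\ldots+b_{2m-2}\,,\\
E_8:&\quad F=x^3+A(y)x+B(y)\,,\qquad A=a_2y^3+a_8y^2+a_{14}y+a_{20}\,,\\
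&\hspace{4.8cm} B=y^5+a_{12}y^3+a_{18}y^2+a_{24}y+a_{30}\,.
\end{align*}
For $D_m$ the coordinate $f$ has degree $m$, and when $f\neq0$ the critical scheme is given by $x=-f/y$ and
\begin{equation}
\Pi(y)=y^2B'(y)+f^2=0\,.
\label{Pi}
\end{equation}
The space $\M_{B_m}$ consists of the even polynomials $p=P(x^2)$ of degree $2m$. The eigenvalues of $E\circ$
on it are $P(0)$ and the critical values of $P$.

\medskip

\noindent{\bf Definition} A connected submanifold $\N\subset\M$ is {\it natural} if $e$ and $E$ are tangent to
it and $T\N\circ T\N\subset T\N$. It is a {\it natural Frobenius submanifold} if, in addition, the induced
metric is nondegenerate and flat.

\medskip

\noindent By [S1, Theorem 3] the induced structures then satisfy all the axioms of a Frobenius manifold. The
words {\it linear} and {\it nonlinear} will refer to the flat coordinates of $\M$.

Let $\N$ be natural, of dimension $n$, and let $\chi_\N$ be the characteristic polynomial of $E\circ$ on $T\N$.
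Since $T_z\N$ is a unital subalgebra of $T_z\M$ containing $E$, the polynomials $\chi_\N$ and $\chi_\M$ have the
same roots at each point $z\in\N$. If $\N$ is closed then it is invariant under $\C^*$ and so contains the origin.
Any $n$ homogeneous coordinates of $\M$ which are independent on $T_0\N$ give an equivariant map $\N\to\C^n$.
This is an isomorphism near the origin, and hence everywhere. The degrees of these coordinates will be called the
{\it degrees of} $\N$. They include $h$, and every homogeneous polynomial on $\M$ restricts to a homogeneous
polynomial on $\N$.

A natural submanifold is an F-manifold, and two results on F-manifolds are needed. First, if the tangent algebra
at a point has $l$ local factors then the germ is a product of $l$ germs, and the flows of their $l$ unity fields
preserve the multiplication [H, Theorem 4.2]. Second, call a generically semisimple F-manifold {\it simple} if
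its germs fall into finitely many isomorphism classes. The following is [H, Theorem 18.3], and rests on work of
Givental [Gi].

\begin{quote}
{\it If the tangent algebra at a point of a simple F-manifold is a local Frobenius algebra, then the germ at that
point is isomorphic to the germ at the origin of the F-manifold of an irreducible finite Coxeter group.}
\end{quote}

\noindent Here a Frobenius algebra is one which admits some nondegenerate invariant bilinear form.

\begin{prop}\label{structure}
Let $\N\subset\M$ be a closed natural submanifold of dimension $n\geq2$ such that $T_0\N$ is a Frobenius algebra.
Then there is an irreducible Coxeter group $W'$, with Coxeter number $h'$, and an isomorphism $\N\cong\M_{W'}$
which preserves $\circ$, $e$ and $E$. The degrees of $\N$ are $\kappa$ times those of $W'$, where
$\kappa=h/h'\geq1$. If $\kappa=1$ then $\N$ is a natural Frobenius submanifold. If $\kappa>1$ then the induced
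metric is zero.
\end{prop}

\proof The coefficients of $\chi_\N$ are homogeneous and vanish together only at the origin. They therefore define a
finite surjective map $\N\to\C^n$, and $\N$ is generically semisimple.

Let $Z_l\subset\N$ be the constructible set where the tangent algebra has exactly $l$ local factors. On $Z_l$ there
are at most $l$ distinct eigenvalues, so $\dim Z_l\leq l$. The flows of the $l$ partial unities sweep out, through
each point of $Z_l$, an $l$-dimensional submanifold of $Z_l$ along which the germ of $\N$ is constant. Hence every
germ along $Z_l$ occurs on the smooth $l$-dimensional part of $Z_l$, and is locally constant there. This part has
finitely many components, so $\N$ is simple. As $T_0\N$ is local, Hertling's theorem identifies the germ of $\N$ at
the origin with that of some $\M_{W'}$.

The difference of the two Euler fields has locally constant eigenvalues on the semisimple locus. These eigenvalues
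are continuous and vanish at the origin, so the Euler fields agree. The isomorphism therefore extends globally by
scaling, and the statement about degrees follows. The least degree of $\N$ is $2\kappa$, so $\kappa\geq1$.

If $\kappa>1$ then $t$ vanishes on $\N$. If $\kappa=1$ then $t$ is one of the coordinates on $\N$, and so is a nonzero
multiple of the quadratic invariant of $W'$. By (\ref{metric}) the induced metric is zero in the first case, and a
nonzero multiple of the flat metric of $\M_{W'}$ in the second. \qed

\noindent In particular, a closed natural submanifold whose metric is nondegenerate at the origin is
automatically flat.

\begin{lemma}\label{factors}
In Proposition \ref{structure} let $n\geq3$.
\begin{itemize}
\item[(a)] If $W'$ is neither $B_n$ nor $F_4$ then $\chi_\N$ is irreducible and $\chi_\M|_\N$ is a power of it. In
particular $n$ divides $m$.
\item[(b)] If some polynomial function on $\N$ is an eigenvalue of $E\circ$, then $W'=B_n$.
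\end{itemize}
\end{lemma}

\proof Up to sign, $\chi_\N(\lambda)$ is the discriminant of $W'$ translated by $\lambda$ along $e$. Its irreducible
factors thus correspond to the $W'$-orbits of mirrors, an orbit of $r$ mirrors giving a factor of degree $2r/h'$ in
$\lambda$. These degrees are $n-1$ and $1$ for $B_n$, they are $2$ and $2$ for $F_4$, and otherwise there is a single
orbit. Finally $\chi_\M|_\N$ is a product of positive powers of the same factors. \qed

\section{Three classes of examples}

\noindent{\bf Example} (Foldings) The foldings of Coxeter graphs give linear natural Frobenius submanifolds [Z]. In
dimension at least three they are
\begin{equation}
B_n\subset A_{2n-1}\,,\quad B_n\subset D_{n+1}\,,\quad F_4\subset E_6\,,\quad H_3\subset D_6\,,\quad H_4\subset E_8\,.
\label{foldings}
\end{equation}
The word {\it folding} will mean one of these, or its image under a symmetry of the Coxeter graph. The first and
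third are given by the vanishing of the coordinates of odd degree, and the second by $f=0$.

\medskip

\noindent{\bf Example} (Null submanifolds) For a divisor $\delta$ of $h$ let $\M^{(\delta)}$ be the subspace where all
coordinates of degree not divisible by $\delta$ vanish. It is the fixed set of a scaling which preserves $\circ$, $e$ and
$E$, and so is natural. If $\delta\geq3$ then $t$, and with it the induced metric, vanishes. By Springer's theory [Sp]
these are orbit spaces of complex reflection groups. In dimension at least three they are the Shephard groups
$G(r,1,n)$, $G_{25}$, $G_{26}$ and $G_{32}$.

\medskip

\noindent{\bf Example} (Shcherbak's families) Define $\S^\pm\subset\M_{D_6}$ by
\begin{equation}
B'=5(y+\beta)(y^3+\beta y^2+2\gamma)\,,\qquad f=\pm\sqrt5\,\gamma\,,
\label{SD}
\end{equation}
with parameters $\beta,\gamma,b_{10}$ of degrees $2,6,10$. Define $\S\subset\M_{E_8}$ by
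\begin{equation}
A'=3a_2Q\,,\qquad B'=5Q^2-\tfrac{3}{20}a_2^2A\,,\qquad Q=y^2+\tfrac{3}{200}a_2^3\,y+q\,,
\label{SE}
\end{equation}
with parameters $a_2,q,a_{20},a_{30}$ of degrees $2,12,20,30$. The coefficient of $y$ in $Q$ is the one for which $B'$ has
no cubic term. Each family is a polynomial graph over some of the coordinates, and so is a closed submanifold.

\begin{prop}\label{exotic}
The families $\S^\pm$ and $\S$ are nonlinear natural Frobenius submanifolds, contained in the caustic. They are isomorphic,
up to the scale of the metric, to $\M_{H_3}$ and $\M_{H_4}$ respectively.
\end{prop}

\proof On $\S^\pm$ one has $\Pi=5(y^3+\beta y^2+\gamma)^2$, so a generic member has three critical points of type $A_2$.
On $\S$ one has
\[
F_y=5\big(Q+\tfrac{3}{10}a_2x\big)^2-\tfrac{3}{20}a_2^2\,F_x\,,
\]
so every critical point is degenerate. When $a_2=0$ and $qa_{20}\neq0$ there are four, each of type $A_2$.

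Near a point with $n=m/2$ such critical points, $\M$ is a product of $n$ unfoldings $z^3-\tau_iz+\sigma_i$, with
\[
\partial_{\tau_i}\circ\partial_{\tau_i}=\tfrac13\tau_i\,\partial_{\sigma_i}\,,\qquad
E=\sum\big(\sigma_i\partial_{\sigma_i}+\tfrac23\tau_i\partial_{\tau_i}\big)\,.
\]
The family lies in the set $\tau_1=\ldots=\tau_n=0$ and has the same dimension, so locally the two coincide. This set is
natural, and hence so is the whole family, by analytic continuation.

The degrees of $E_8$ are distinct and $\eta$ pairs degree $d$ with degree $32-d$, so $T_0\S$ is nondegenerate. The space
$T_0\S^\pm$ is spanned by $1$, $5y^2\pm2\sqrt5\,x$ and $y^4$ in the algebra with relations $xy=0$ and $x^2=-5y^4$. The square
of the middle element is $-75y^4$, which spans the socle, so this space is also nondegenerate. Proposition \ref{structure} now
applies with $\kappa=1$, and the degrees identify $W'$.

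To prove nonlinearity put $\theta=\eta(E,\cdot)$, so that $d\theta(X,Y)=\eta(\nabla_XE,Y)-\eta(\nabla_YE,X)$. For a linear
natural Frobenius submanifold $\nabla E$ preserves the tangent and the normal space, and so $d\theta$ pairs these trivially. In
the coordinates above, omitting the index $i$, equation (\ref{metric}) gives
\[
\theta(\partial_\sigma)=\sigma t_\sigma+\tfrac23\tau t_\tau\,,\qquad
\theta(\partial_\tau)=\sigma t_\tau+\tfrac29\tau^2t_\sigma\,.
\]
Hence $d\theta(\partial_\sigma,\partial_\tau)=t_\tau/3$ on the family. This is nonzero, since $\eta$ is nondegenerate and
$\partial_\tau$ spans the socle of a local factor. But $\partial_\sigma$ is tangent and
$\partial_\tau-(t_\tau/t_\sigma)\partial_\sigma$ is normal. \qed

\section{The classification of closed natural submanifolds}

\begin{theorem}\label{main}
Let $W$ be an irreducible finite Coxeter group and let $\N\neq\M_W$ be a closed natural submanifold of dimension $n\geq3$ such
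that $T_0\N$ is a Frobenius algebra. Then $\N$ is one of the following:
\begin{itemize}
\item[(i)] a folding;
\item[(ii)] one of $\S^\pm\subset\M_{D_6}$ or $\S\subset\M_{E_8}$;
\item[(iii)] a null submanifold $\M^{(\delta)}$, with $\delta\geq3$.
\end{itemize}
In particular, the proper closed natural Frobenius submanifolds of dimension at least three are exactly those in (i) and (ii).
\end{theorem}

\proof Let $W'$ and $\kappa$ be as in Proposition \ref{structure}, and let $\delta$ be the greatest common divisor of the degrees
of $\N$. Then $\delta$ divides $h$, and $\N\subset\M^{(\delta)}$.

\step{Cases with a polynomial eigenvalue}

Suppose that $W$ is of type $A$ and $\delta\geq2$, or of type $B$, or of type $D$ with $f=0$ on $\N$. Then $p(0)$, $P(0)$ or
$B(0)$ respectively is an eigenvalue of $E\circ$ on $\N$. By Lemma \ref{factors}, $W'=B_n$, so the degrees of $\N$ are
$\delta,2\delta,\ldots,n\delta=h$. The subspace $\M^{(\delta)}$, intersected with $f=0$ in type $D$, has at most one coordinate in
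each of these degrees and no others. It therefore equals $\N$.

If $\delta=2$ this is a folding. If $\delta\geq3$ it is $\M^{(\delta)}$, because in type $D_m$ a common divisor of $m$ and $h=2m-2$
is at most two. For the same reason every case with $\delta\geq3$ and $W$ classical has now been covered. The cases just treated are
excluded from here on.

\step{Exceptional groups with $\delta\geq3$}

The subspaces $\M^{(\delta)}$ of dimension at least three have degrees $(6,9,12)$ in $E_6$, $(6,12,18)$ in $E_7$ and $(12,18,24,30)$
in $E_8$. A proper $\N$ inside one of them would lie in the last and have dimension three. Its degrees would include $30$ and be
proportional to $(2,3,4)$, $(2,4,6)$ or $(2,6,10)$, which is impossible. So $\N=\M^{(\delta)}$.

\step{Reduction to a short list}

Now let $\delta\leq2$. Suppose first that $W'$ has an odd degree, so that it is $A_n$, $D_n$ with $n$ odd, or $E_6$. Then
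$\kappa=\delta$, and $m\geq2n$ by Lemma \ref{factors}(a). If $\kappa=1$ then $2n\leq m\leq h'-1$, which fails in all three cases. If
$\kappa=2$ then $W$ is not of type $A$, so $2n\leq m\leq h/2+1=h'+1$. This leaves only $W'=E_6$ with $m=12$ and $h=24$. Then $W=B_{12}$,
which has been excluded.

So all degrees of $W'$ are even, $\delta=2$ and $\kappa=1$. Thus $W'$ has the same Coxeter number as $W$ and smaller rank. If $W$ is
exceptional then $(W',W)$ is $(F_4,E_6)$ or $(H_4,E_8)$. In the first case $\N$ is the four-dimensional space $\M^{(2)}$, a folding.
Otherwise $W=D_m$, and $f$ is not identically zero on $\N$, so $m$ is even. The candidates are
\[
(B_{m-1},D_m)\,,\quad(H_3,D_6)\,,\quad(E_7,D_{10})\,,\quad(H_4,D_{16})\,,\quad(E_8,D_{16})\,,
\]
and the third is ruled out by Lemma \ref{factors}(a).

The vector fields $E^{\circ k}$, $k\geq0$, are tangent both to $\N$ and to the natural hypersurface $f=0$. They span $T\N$ wherever
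$\chi_\N$ has distinct roots. So $f$ cannot vanish at such a point, since it would then vanish on an open subset of $\N$. However, the
following points of $\M_{W'}$ have distinct eigenvalues, and every homogeneous polynomial of degree $m$ vanishes at them.
\begin{itemize}
\item For $W'=B_n$ with $n=m-1\geq5$, take $P=y^n+y$. The only nonzero coordinate has degree $2n-2>m$.
\item For $W'=E_8$, take $x^3+a_{20}x+y^5+a_{24}y$ with generic coefficients. The nonzero coordinates have degrees greater than $16$.
\item For $W'=H_4$, take a generic point of $\S\cong\M_{H_4}$ with $a_2=0$. The four eigenvalues have the form $a_{30}\pm u\pm v$, with $u$
and $v$ arbitrary, and $16$ is not a sum of the remaining degrees $12,20,30$.
\end{itemize}
The pairs which survive are $(B_3,D_4)$, $(H_3,D_6)$ and $(H_4,E_8)$. For the last two, $\chi_\M|_\N=\chi_\N^2$. For the first, the quadratic
factor of $\chi_\N$ occurs once in $\chi_\M|_\N$ and the linear factor occurs twice.

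\step{Submanifolds in the caustic}

Suppose that $\M$ is not semisimple at the generic point of $\N$.

For $(B_3,D_4)$ the polynomial $\Pi=3y^4+2b_2y^3+b_4y^2+f^2$ then has exactly one multiple root $y_0$, and $y_0\neq0$. This root is a rational
function on $\N$, integral over $\C[\N]$ and of degree two, so it is a multiple of $t$. The equations $\Pi'(y_0)=\Pi(y_0)=0$ then express $b_4$
and $f^2$ in terms of $t$. This contradicts $\dim\N=3$.

In the other two cases each root of $\chi_\N$ carries, generically, a two-dimensional factor of $T\M$. Since $\chi_\N$ is irreducible and one of
these factors is not semisimple, none of them is. So all critical points of a generic member of $\N$ have multiplicity two.

For $(H_3,D_6)$ this says that $\Pi=5R^2$ with $R$ a monic cubic. As $\Pi$ has no linear term and $f\neq0$, one has $R=y^3+\beta y^2+\gamma$ with
$f^2=5\gamma^2$. This is (\ref{SD}), so $\N=\S^+$ or $\S^-$.

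For $(H_4,E_8)$ the functions $a_2,a_{12},a_{20},a_{30}$ are coordinates on $\N$. The resultant of $F_x$ and $F_y$ with respect to $x$ is
$3B'^2+AA'^2$, and generically its roots have even multiplicity. So it equals $3R^2$ for some $R=5y^4+\ldots\in\C[\N][y]$. Since $a_8$ and
$a_{14}$ are divisible by $a_2$ on $\N$, one may write $A'=3a_2Q$ with $Q$ monic. Then
\[
3a_2^2AQ^2=(R+B')(R-B')
\]
in the factorial ring $\C[\N][y]$. The polynomial $A$ is irreducible, being $a_{20}$ plus terms which do not involve $a_{20}$. The polynomial $R+B'$
has constant leading coefficient $10$, so it is divisible neither by $a_2$ nor by $A$. Hence $R+B'=10Q^2$ and $R-B'=\frac3{10}a_2^2A$. As $B'$ has no
cubic term, these are the equations (\ref{SE}), and $\N=\S$.

\step{Submanifolds not in the caustic}

Suppose finally that $\M$ is semisimple at the generic point of $\N$. The semisimple locus is invariant under the flow of $e$, so it also contains the
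generic point $z$ of each component of the discriminant of $\N$. Near $z$ the discriminant of $\M$ has normal crossings. It is given by
$u_1\cdots u_k=0$, where $u_1,\ldots,u_k$ are the canonical coordinates vanishing at $z$, and the local monodromy group of $V\to\M$ is generated by $k$
commuting reflections. On $\N$ these $u_a$ all coincide with a local equation of the discriminant. A small loop around the discriminant of $\N$ therefore
acts by the product of the $k$ reflections, which is an involution.

Let $V'$ be the reflection representation of $W'$. A small loop around a mirror in $V'$ covers such a loop twice, and these loops generate the fundamental
group of the complement of the mirrors. So the map $V'\to\N\subset\M$ lifts to a holomorphic map $\varphi$ from this complement to $V$. The lift is locally
bounded and homogeneous of degree one. It therefore extends to a linear map $\varphi:V'\to V$, which is injective. It is equivariant for an injective
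homomorphism $\rho:W'\to W$.

The representation $V'$ occurs only once in $V$. For $B_3$ this follows from the dimensions. For $H_3$ and $H_4$ it holds because $m=2n$ and the character of
$V$ is rational, while that of $V'$ is not. Hence $\varphi(V')$ is stable under complex conjugation, and after multiplication by a scalar $\varphi$ is real.

The discriminants correspond, so $\varphi$ takes a chamber of $W'$ into a chamber of $W$. The wall of a simple reflection $s_i$ goes to a face whose stabilizer is
generated by a set $J_i$ of commuting simple reflections, with product $\rho(s_i)$. The sets $J_i$ are disjoint. By the multiplicities found above their sizes
are $1,1,2$ for $B_3$, and are all $2$ for $H_3$ and $H_4$. So they partition the Coxeter graph of $W$.

For $D_4$ such a partition is unique up to symmetry. In the other two cases $\rho(s_is_j)$ is a Coxeter element of the subgraph $J_i\cup J_j$. This subgraph is
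therefore $4A_1$, $2A_2$ or $A_4$ according as the order of $s_is_j$ is $2$, $3$ or $5$, and again the partition is determined up to a symmetry of the graph.
The partition determines $\varphi(V')$, and hence $\N$.

So for each of the three pairs there is, up to symmetry, at most one $\N$ outside the caustic. The folding in (\ref{foldings}) is such a submanifold, since by
the previous step and Proposition \ref{exotic} those in the caustic are nonlinear. Hence $\N$ is a folding. \qed

\noindent An embedding of $H_3$ in $A_9$ has recently been observed in [PS]. By Theorem \ref{main}, no embedding of this type is closed and natural.

\section{Natural submanifolds which are not closed}

A natural submanifold may have a singular closure, as does the cylinder over the semi-cubical parabola in $A_3$ [S1]. In general such submanifolds are open subsets
of Hurwitz spaces with no explicit parametrization. When the degree is prime they can be studied by reduction modulo that prime. The integrality argument used below
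is of the kind given by Epstein [Ep] for postcritically finite polynomials.

\begin{theorem}\label{prime}
If $h$ is prime then $\M_{A_{h-1}}$ has no natural Frobenius submanifold of dimension $n$ with $3\leq n<h-1$.
\end{theorem}

\proof Suppose that $\N$ is one. Since $\chi_\M$ defines a finite map, a generic $p\in\N$ has exactly $n$ distinct critical values $u_1,\ldots,u_n$. Let
$k_1,\ldots,k_n$ be their multiplicities, so that $\sum k_i=h-1$, and assume that $k_1\geq2$. By Riemann's existence theorem the polynomials with these multiplicities,
with their critical values labelled, form a finite unramified covering of the space of distinct $n$-tuples $u$. Near $p$ the manifold $\N$ is open in a component $X$
of this covering, and $X$ is defined over $\overline{\mathbb Q}$.

Write $\psi=p'/h=\prod\psi_i$, where $\psi_i$ is monic of degree $k_i$ and its roots are the critical points with value $u_i$. Let $1/\psi=\sum v_i$ be the
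corresponding partial fraction decomposition, and let $\Res_i$ be the sum of the residues at the roots of $\psi_i$. Then $\partial p/\partial u_j=v_j\psi$. Take
$t=a_2$, and let subscripts on $t$ denote derivatives in the $u_i$. The induced metric is $\sum t_i\,du_i^2$, where
\begin{equation}
t_i=\Res_i\frac{dx}{\psi}\,,\qquad h\,t_{ij}=-\Res_i\frac{(v_j\psi)'\,dx}{\psi^2}\,.
\label{residues}
\end{equation}
The right-hand sides are polynomials over $\mathbb Z$ in the coefficients of the $\psi_l$ and the inverses of their mutual resultants.

\step{An obstruction to flatness}

For distinct $i,j,k$ the Darboux--Egoroff equations for a flat metric of this form are
\begin{equation}
2t_{ijk}=\frac{t_{ij}t_{ik}}{t_i}+\frac{t_{ij}t_{jk}}{t_j}+\frac{t_{ik}t_{jk}}{t_k}\,,
\label{DE}
\end{equation}
and they hold on all of $X$ by continuation. They are incompatible with the following property.

\begin{quote}
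$(*)$ There is a point of $X$ at which $t_1=0$, and at which every $t_i$ that vanishes has nonzero differential.
\end{quote}

\noindent Indeed, put $\phi=t_1$ and move to a nearby generic point of $\phi=0$. There each $t_j$ is either nonzero or a unit times $\phi$. Take $i=1$ in (\ref{DE}),
multiply by $\phi$ and set $\phi=0$. Each term with a vanishing denominator contributes $\phi_j\phi_k$, so $\phi_j\phi_k=0$ for all distinct $j,k\neq1$. On the other
hand $e$ and $E$ are tangent to $\phi=0$, so $\sum\phi_j=\sum u_j\phi_j=0$. As $d\phi\neq0$, at least three of the $\phi_j$ are nonzero, a contradiction. It remains
to prove $(*)$.

\step{Reduction modulo $h$}

Fix an $h$-adic absolute value on $\overline{\mathbb Q}$, with valuation ring ${\cal O}$ and maximal ideal $\mathfrak m$. Consider a point of $X$ at which the $u_i$ lie
in ${\cal O}$ and are distinct modulo $\mathfrak m$. Let $c$ be a critical point of largest absolute value. The coefficients of $\psi$ are $(h-j)a_j/h$, so
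$|a_j|\leq|h|\,|c|^j$ for $j<h$.

Suppose that $|c|>1$. For any critical point $c'$ the bound $|p(c')-p(c)|\leq1$ then gives $(c'/c)^h\equiv1$, and so $c'/c\equiv1$ modulo $\mathfrak m$. This is
impossible, because the $h-1$ critical points sum to zero. Hence $|c|\leq1$ and $p\equiv x^h+a_h$. It follows that
\[
\psi_i\equiv(x-\xi_i)^{k_i}\,,\qquad(\xi_i-\xi_j)^h\equiv u_i-u_j\,,
\]
for some $\xi_i$ in the residue field. On every sheet of $X$, therefore, $t_i$ reduces to the same translation invariant function
\[
T_i(\xi)=\Res_{x=\xi_i}\prod_j(x-\xi_j)^{-k_j}\,dx\,.
\]

By (\ref{residues}), $h\,t_{ij}$ reduces to the derivative of $T_i$ along the variation $(v_j\psi)'$ of $\psi$. The $v_j\psi$ are $n$ independent polynomials of degree
less than $h$, so their derivatives span a space of dimension at least $n-1$. They are divisible by $\prod(x-\xi_l)^{k_l-1}$ and have degree at most $h-3$. So they span
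exactly the variations of the $\xi_l$ which preserve $\sum k_l\xi_l$, and these are complementary to the translations. Thus $dT_i\neq0$ implies $dt_i\neq0$.

\step{The zeros of $T_i$}

Put $z_j=1/(\xi_j-\xi_i)$ for $j\neq i$, and $r=k_i-1$. Up to a nonzero factor, $T_i$ is the coefficient $H(z)$ of $w^r$ in $\prod(1-z_jw)^{-k_j}$. If $r=0$ it has no
zeros, so let $r\geq1$. The polynomial $H$ is homogeneous of degree $r$ in $n-1\geq2$ variables. It remains nonzero on setting $z_j=0$ or $z_j=z_l$, since it then contains
a pure power with coefficient $\binom{k+r-1}{r}$, where $k\geq1$ and $k+r-1<h$. So $H$ has zeros at which the $z_j$ are distinct and nonzero. In particular $T_1$
vanishes at some tuple $\xi^0$ of distinct points, but not identically.

At any such zero $dH\neq0$. To see this let $G=\prod(1-z_jw)^{-k_j-1}=\sum G_sw^s$, with $G_s=0$ for $s<0$. Then $\partial H/\partial z_j$ is $k_j$ times the coefficient of
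$w^{r-1}$ in $G\prod_{l\neq j}(1-z_lw)$. These products span the polynomials of degree at most $n-2$, so $dH=0$ would give $G_{r-1}=\ldots=G_{r-n+1}=0$. The first order
differential equation for $G$ expresses
\[
\Big(s+\sum_{j\neq i}(k_j+1)\Big)\Big(\prod_{j\neq i}z_j\Big)G_s
\]
linearly in terms of $G_{s+1},\ldots,G_{s+n-1}$. For $0\leq s\leq r-n$ the first bracket lies between $1$ and $h-3$. Descending induction gives $G_0=0$, whereas $G_0=1$.

\step{Lifting a zero}

Choose a line through $\xi^0$ on which $T_1$ is not identically zero. Let $u(\zeta)=u^0+\zeta u^1$ be a line over ${\cal O}$ which reduces to its image under the $h$-th power
map, with $u^0\equiv(\xi^0)^h$. The product of the values of $t_1$ on the fibre of $X$ over $u(\zeta)$ is a rational function of $\zeta$. It has absolute value one on all but
finitely many residue classes of ${\cal O}$. It has no pole in $\mathfrak m$, and its absolute value at $\zeta=0$ is less than one. Factorizing it shows that it has a zero in
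$\mathfrak m$.

So $t_1$ vanishes at a point of $X$ which reduces to $\xi^0$, up to translation. If $t_i$ vanishes there then $T_i(\xi^0)=0$, so $dT_i\neq0$ and $dt_i\neq0$. This proves $(*)$. \qed

\noindent The same calculation of the zeros of $T_i$, in characteristic zero, applies for every $h$ to the strata $p'=h\prod(x-\xi_i)^{k_i}$ with $n\geq3$ distinct critical
values. Such a stratum is flat only if all $k_i=1$.

\section{General Frobenius submanifolds}

For an arbitrary submanifold with nondegenerate metric the induced product, unity and Euler field are the orthogonal projections of $X\circ Y$, $e$ and $E$ [S1, Li]. They are
determined by the restrictions of the four symmetric forms
\[
\varepsilon=\eta(e,\cdot)\,,\qquad\theta=\eta(E,\cdot)\,,\qquad\eta\,,\qquad c(X,Y,Z)=\eta(X\circ Y,Z)\,.
\]
It turns out that, apart from the exactness of $\varepsilon$, these can be prescribed freely. As in the theory of isometric immersions [Gr], the method is to write the forms as
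sums of products of exact forms. Mokhov [M] has realized Frobenius manifolds as submanifolds of pseudo-Euclidean spaces in a different sense, with the product encoded in the second
fundamental form.

\begin{theorem}\label{universal}
There is a bound $m_0(n)=O(n^5)$ with the following property. Let $U\subset\C^n$ be a domain with a holomorphic exact one-form $\varepsilon_U$, a one-form $\theta_U$, and symmetric
forms $\eta_U$ and $c_U$ of degrees two and three, all holomorphic. For each $m\geq m_0(n)$ there is an embedding $U\to\M_{B_m}$ which induces these four forms.

In particular, every Frobenius manifold given by a prepotential on $U$ is isomorphic to a Frobenius submanifold of $\M_{B_m}$, and hence of $\M_{A_{2m-1}}$ and $\M_{D_{m+1}}$.
The embedding is closed if $U=\C^n$, and polynomial if the prepotential is.
\end{theorem}

\proof A point of $\M_{B_m}$ is a monic polynomial $P(y)$ of degree $m$. Write $dP$ for its differential with respect to the parameters, and $\Res$ for the coefficient of $y^{-1}$
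at infinity. Up to a common constant, which may be absorbed in the data,
\[
\varepsilon=\Res\frac{dP}{yP'}\,,\qquad\eta=\Res\frac{(dP)^2}{yP'}\,,\qquad c=\Res\frac{(dP)^3}{yP'}\,.
\]

\step{A family on which the forms are simple}

Put $Y=y+s$ and consider the polynomials
\[
P=Y^m+y^2g\,,\qquad g=\sum_{w\in\Omega}g_wY^{m-w-2}\,,
\]
where $\Omega\subset\{3,\ldots,m-2\}$ is a set of weights to be chosen. They form a closed submanifold with coordinates $s$ and $g_w$, and
$E=\frac1m(s\partial_s+\sum wg_w\partial_{g_w})$ is tangent to it. One has $dP=P'ds+y\omega$, where $\omega=y\sum Y^{m-w-2}dg_w-2g\,ds$. Hence $\varepsilon=ds$ and
\[
\eta=ms^{m-1}ds^2+\Res\frac{y\,\omega^2}{P'}\,,\qquad c=m^2s^{2m-2}ds^3+\Res\frac{y^2\omega^3}{P'}\,.
\]
Expand the two residues in powers of $Y$, using $P'=mY^{m-1}+(y^2g)'$. A monomial with $k$ factors of the form $g_w$ or $dg_w$ has degree at most $2k$ in $s$ and $ds$. Give $s$
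weight one and $g_w$ weight $w$. Then $\eta$ has weight $m+1$ and $c$ has weight $2m+1$. So the weights of these $k$ factors have sum in $[m+1-2k,m+1]$ for $\eta$, and in
$[2m+1-2k,2m+1]$ for $c$.

Let $l_1<l_2<\ldots$ be the positive integers whose ternary digits are $0$ or $1$. Then $l_i+l_j=2l_k$ only if $i=j=k$, and $l_j=O(j^{\log_23})$. Let $\Omega$ consist of $N_2$
pairs and $N_3$ triples,
\begin{gather*}
\alpha_i=\lfloor0.49m\rfloor+10i\,,\qquad\alpha_i'=m+1-\alpha_i\,,\\
\beta_j=\lfloor0.61m\rfloor+10l_j\,,\qquad\beta_j'=\lfloor0.65m\rfloor+10l_j\,,\qquad\beta_j''=2m+1-\beta_j-\beta_j'\,,
\end{gather*}
and call the corresponding coordinates $x_i,x_i'$ and $z_j,z_j',z_j''$. Suppose that $m\geq1000(10N_2+20l_{N_3}+3)$. Then each weight is within $m/1000$ of $m/100$ times one of
$49,51,61,65,74$.

Among sums of these five numbers, the only one equal to $100$ is $49+51$. The only sum of three equal to $200$ is $61+65+74$, and a sum of four or more which involves $61$, $65$ or
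$74$ is at least $208$. So the only contributions to the first residue have weights $\alpha_i+\alpha_j'$. The only contributions to the second which involve a coordinate of a triple
have weights $\beta_i+\beta_j'+\beta_k''$. The spacing by $10$ forces the indices to be equal, and then no factor $s$ or $ds$ can occur. Hence
\begin{align*}
\varepsilon&=ds\,,&\theta&=s^mds+\frac1{m^2}\sum\big(\alpha_ix_i\,dx_i'+\alpha_i'x_i'\,dx_i\big)\,,\\
\eta&=ms^{m-1}ds^2+\frac2m\sum dx_i\,dx_i'\,,&c&=c_0+\frac6m\sum dz_j\,dz_j'\,dz_j''\,,
\end{align*}
where $c_0$ involves only $s$, the $x_i,x_i'$ and their differentials.

\step{Solving for the embedding}

Let $\tau^a$ be the coordinates on $U$, and choose $s$ with $ds=\varepsilon_U$. For any function $\phi$,
\begin{equation}
2\phi\,d\tau^ad\tau^b=d(\phi\tau^a)\,d\tau^b+d(\phi\tau^b)\,d\tau^a-d\phi\,d(\tau^a\tau^b)\,.
\label{exact}
\end{equation}
So $O(n^2)$ of the pairs $(x_i,x_i')$ may be chosen to make $\eta=\eta_U$.

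Next set two further pairs, with indices $i\neq j$, equal to $(u,v)$ and $(u,-v)$. This leaves $\eta$ unchanged and adds $(\alpha_i-\alpha_j)m^{-2}(u\,dv-v\,du)$ to $\theta$. Every
one-form is a sum of $n+1$ such terms, since
\[
2\sum\phi_a\,d\tau^a=\sum(\phi_a\,d\tau^a-\tau^ad\phi_a)+d\Big(\sum\phi_a\tau^a\Big)
\]
and the last term is the case $u=1$. In this way one arranges that $\theta=\theta_U$. Set $n$ more pairs equal to $(\tau^a,0)$. This changes neither $\eta$ nor $\theta$, and makes
the map a graph over $U$.

The form $c_0$ is now known. By (\ref{exact}), $c_U-c_0$ is a sum of $O(n^3)$ products of three exact forms. Choose the triples accordingly; this does not affect $\varepsilon$,
$\theta$ or $\eta$. Since $N_2=O(n^2)$ and $N_3=O(n^3)$, one may take $m_0=O(n^{3\log_23})$, which is $O(n^5)$.

For a Frobenius manifold $\varepsilon_U$ is constant in flat coordinates, and so is exact. The remaining assertions follow from the construction and from (\ref{foldings}). \qed

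\noindent The form $\eta_U$ is allowed to be degenerate. So the metric and cubic form of a degenerate Frobenius manifold can be induced from a nondegenerate one, as was proposed at the
end of [S1]. The fields $e$ and $E$ of the ambient space are in general not tangent to the image.

\section{Conclusion}

Every Frobenius manifold given by a prepotential is a Frobenius submanifold of a Coxeter orbit space. In dimension at least three, the proper closed natural Frobenius submanifolds of an
irreducible orbit space are only the foldings and Shcherbak's three families. The latter show that a flat natural submanifold need not be linear, and that $\M$ need not be semisimple at any
of its points. The following questions are not settled here.

\begin{itemize}
\item Is every natural Frobenius submanifold of dimension at least three in an irreducible orbit space an open subset of a closed one? Theorem \ref{prime} proves this only for $A_{h-1}$ with
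$h$ prime.
\item Do the families $\S^\pm$ and $\S$ have analogues for extended affine Weyl groups, or in quantum cohomology?
\item What is the smallest possible growth of $m_0(n)$ when the data on $U$ satisfy the WDVV equations?
\end{itemize}

\section*{Bibliography}

\begin{itemize}

\item[{[D]}] Dubrovin, B., {\sl Geometry of 2D topological field theories}, Springer Lecture Notes in Mathematics {\bf 1620} (1996) 120--348.

\item[{[Ep]}] Epstein, A., {\sl Integrality and rigidity for postcritically finite polynomials}, Bull. London Math. Soc. {\bf 44} (2012) 39--46.

\item[{[Gi]}] Givental, A.B., {\sl Singular Lagrangian manifolds and their Lagrangian maps}, J. Soviet Math. {\bf 52} (1990) 3246--3278.

\item[{[Gr]}] Gromov, M., {\sl Partial differential relations}, Springer (1986).

\item[{[H]}] Hertling, C., {\sl Multiplication on the tangent bundle}, math/9910116, whose numbering is used here. Published as Part I of {\sl Frobenius manifolds and moduli spaces for
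singularities}, Cambridge Tracts in Mathematics {\bf 151} (2002).

\item[{[Li]}] Lin, J., {\sl Natural Frobenius submanifolds}, arXiv:0708.3151.

\item[{[Lo]}] Looijenga, E., {\sl The complement of the bifurcation variety of a simple singularity}, Invent. Math. {\bf 23} (1974) 105--116.

\item[{[M]}] Mokhov, O.I., {\sl Realization of Frobenius manifolds as submanifolds in pseudo-Euclidean spaces}, arXiv:0911.4212.

\item[{[PS]}] Proserpio, A. and Strachan, I.A.B., {\sl Open WDVV equations and $\bigvee$-systems}, arXiv:2604.14077.

\item[{[S1]}] Strachan, I.A.B., {\sl Frobenius submanifolds}, math/9912081.

\item[{[S2]}] Strachan, I.A.B., {\sl Frobenius manifolds: natural submanifolds and induced bi-Hamiltonian structures}, math/0201039.

\item[{[Sh]}] Shcherbak, O.P., {\sl Wavefronts and reflection groups}, Russian Math. Surveys {\bf 43:3} (1988) 149--194.

\item[{[Sp]}] Springer, T.A., {\sl Regular elements of finite reflection groups}, Invent. Math. {\bf 25} (1974) 159--198.

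\item[{[Z]}] Zuber, J.-B., {\sl On Dubrovin topological field theories}, Mod. Phys. Lett. {\bf A9} (1994) 749--760.

\end{itemize}

\end{document}
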